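\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\mR{\mathbb R}\def\mE{\mathbb E}\def\mP{\mathbb P}\def\mN{\mathbb N}
\def\bB{\mathbf B}\def\bP{\mathbf P}\def\sI{\mathscr I}\def\sL{\mathscr L}
\def\eps{\varepsilon}\def\e{\mathrm e}\def\dif{\,\mathrm d}
\def\div{\operatorname{div}}\def\var{\mathrm{var}}
\def\<{\langle}\def\>{\rangle}
\def\step#1{\medskip\noindent\textbf{(Step #1)} }
\allowdisplaybreaks

\begin{document}

\title{Sharp propagation of chaos and Euler--Maruyama scheme for $\alpha$-stable particle systems with distributional interaction}
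\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ particles driven by independent standard or cylindrical $\alpha$-stable processes, $\alpha\in(1,2)$, and interacting through a kernel $K\in\bB^{-\beta}_{\infty,\infty}$. We allow $\beta<(\alpha-1)/2$, or any $\beta<\alpha-1$ if also $\div K\in\bB^{-\beta}_{\infty,\infty}$. For the unmollified system and every initial law, the law of $k$ particles is within $ck/N$ of the mean-field limit in total variation. This is optimal in both $k$ and $N$. For regular initial laws, the mollified Euler--Maruyama scheme with step $1/n$ has error at most $ck(1/N+1/n)$, with no relation imposed between $N$ and $n$. The proofs rest on pointwise heat-kernel estimates whose constants do not depend on the number of particles.
\end{abstract}

\tableofcontents

\section{Introduction}

The discretization of $\alpha$-stable SDEs with distributional drift has been studied only recently. For a drift in $\bB^{-\beta}_{\infty,\infty}$, Hao and Wu \cite{HW26} bound the total variation error of a mollified Euler scheme. When $\beta<(\alpha-1)/2$, their order is $(\alpha-1-2\beta)/\alpha$ up to an arbitrarily small loss. The same order is obtained for densities in \cite{FIM25}; see \cite{JM26} for regular test functions. These estimates have constants that depend on the dimension. They therefore give no uniform information on the model that motivates singular L\'evy measures in \cite{HW26}, the particle system
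\begin{align}\label{PS}
\mathrm dX^i_t=\frac1N\sum_{j\ne i}K(X^i_t-X^j_t)\dif t+\mathrm dL^i_t,\qquad i=1,\dots,N.
\end{align}
Here the $L^i$ are independent copies of a symmetric $\alpha$-stable process $L$ in $\mR^d$, with $\alpha\in(1,2)$ and generator $\sL$. The $X_0^i$ are i.i.d.\ with law $\mu_0$ and independent of the noise. The system is meant to approximate the solution of
\begin{align}\label{MF}
\partial_t\mu_t=\sL\mu_t-\div\big((K*\mu_t)\mu_t\big),
\end{align}
an equation studied for distributional $K$ in \cite{CJM25}. What is known about this approximation depends strongly on the noise.
\begin{itemize}
\item For Brownian noise, Jabin and Wang \cite{JW18} treated singular kernels by relative entropy. Lacker \cite{La23} then found the optimal rate for $k$ particles, which is $k^2/N^2$ in entropy and hence $k/N$ in total variation. See \cite{Wa24,HR23,AL26} for extensions, \cite{HZZ26,CRT26} for recent work on singular kernels, and \cite{GLM24} for fractional Brownian noise. With smooth coefficients, the Euler particle scheme has bias $O(1/N+1/n)$ \cite{BJ19}.
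\item For stable noise, Cavallazzi \cite{Ca25} obtained weak rates and a one-particle density estimate for bounded H\"older coefficients, and Salem \cite{Sa17} proved convergence for fractional Keller--Segel kernels. The work closest to the present one is that of Hao, Jabir, Menozzi, R\"ockner and Zhang \cite{HJMRZ24}. They allow distributional kernels and kinetic dynamics, but mollify the kernel at a scale tied to $N$, and their rate is slower than $N^{-1/2}$. They mention the unmollified system with stable noise or more singular drifts as an open problem.
\end{itemize}

In this paper we prove the optimal rate $k/N$ for the unmollified system \eqref{PS}, for all kernels in the regularity classes of \cite{HW26}. We also show that its Euler scheme approximates \eqref{MF} with order one in the time step. For regular initial laws, a distributional kernel thus gives the same rates as a smooth one.

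\subsection*{Conventions and notations}
We write $A\lesssim B$ if $A\le cB$, and $A\asymp B$ if also $B\lesssim A$. The constant $c$ may depend on $T,d,\alpha,\beta$, the law of $L$, the mollifier, and the norms in {\bf(K)} below. It never depends on $N,k,m,n$, and it depends on $\mu_0$ only when regularity of $\mu_0$ is assumed. We set $[N]:=\{1,\dots,N\}$, $\<\pi,f\>:=\int f\dif\pi$ and $\|\pi\|_\var:=\sup_{|f|\le1}\<\pi,f\>$. The density and the semigroup of $L$ are $p_t$ and $P_t$. Finally,
$$\kappa:=(\alpha-1-\beta)/\alpha .$$

\subsection*{Organization of the paper}
Section \ref{S2} introduces the scheme and explains the method, and Section \ref{S3} states the results. Section \ref{S4} contains tools that do not involve the particle dynamics. Section \ref{S5} proves the estimates that are uniform in $N$. Section \ref{S6} proves the theorems.

\section{Problem statement}\label{S2}

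Fix an integer $r\ge2$ and $\phi\in C_c^\infty(\mR^d)$ with integral one and vanishing moments of orders $1,\dots,r-1$. For $r=2$, any even probability density in $C^\infty_c$ will do. Put $K_m:=K*(m^d\phi(m\,\cdot))$ and $h:=1/n$. The scheme starts from $Y_0=X_0$ and is given by
\begin{align}\label{EM}
Y^i_{(a+1)h}=Y^i_{ah}+\frac hN\sum_{j\ne i}K_m(Y^i_{ah}-Y^j_{ah})+L^i_{(a+1)h}-L^i_{ah},\qquad a=0,1,\dots
\end{align}
Let $\bP^{N,k}(t)$ and $\bP^{N,k}_{m,n}(t)$ be the laws of $(X^1_t,\dots,X^k_t)$ and $(Y^1_t,\dots,Y^k_t)$. We want to compare both with $\mu_t^{\otimes k}$. There are two obstacles.

\medskip\noindent\textbf{(1) Dependence on the dimension.}
The Brownian arguments use Girsanov's theorem, or absorb the drift into the Fisher information. A pure jump process has no Girsanov transform for the drift, and its Dirichlet form controls only $\alpha/2$ derivatives. Treating the whole drift of \eqref{PS} as a perturbation gives constants that grow with $N$.

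We instead compare the system with the one in which a single particle has been decoupled. The difference consists of one force of order one and $N-1$ forces of order $1/N$, so its total size is bounded. This yields pointwise kernel estimates uniform in $N$ (Proposition \ref{P:kernel}). Decoupling two particles then controls their joint influence on the solution of the backward equation (Proposition \ref{P:infl}).

\medskip\noindent\textbf{(2) Dependence on $k$.}
The error is $1/N$ times the sum of these pair influences. A test function of $k$ particles has about $k^2$ such pairs, which would give $k^2/N$. We first average the test function over a random set of particles. Bessel's inequality then bounds the sum by $ck$ at every configuration (Lemma \ref{L:thin}). This bound survives the dynamics because our estimates are pointwise.

\medskip
Several ingredients are borrowed. Removing a particle is the cavity method of spin glass theory \cite{Ta11}, and summing influences goes back to the theory of spin systems \cite{Li85}. Perturbation of a stable kernel through a pointwise gradient bound is due to Bogdan and Jakubowski \cite{BJ07}. Comparison through the backward equation follows \cite{TT90,HW26}. Bresch, Duerinckx and Jabin \cite{BDJ24} use the backward $N$-particle equation with symmetrized test functions for mean-field limits. The orthogonality in Lemma \ref{L:thin} is that of the biased Fourier--Walsh basis \cite{OD14}.

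\section{Main results}\label{S3}

We fix $T>0$ and $\alpha\in(1,2)$ and make two standing assumptions.

\medskip\noindent{\bf(L)} The process $L$ is symmetric, non-degenerate and $\alpha$-stable, and $|\nabla p_1|\le c_0p_1$.

\medskip\noindent{\bf(K)} One of the following holds:
$$\text{(i) } K\in\bB^{-\beta}_{\infty,\infty},\ \ \beta\in(0,\tfrac{\alpha-1}2);\qquad
\text{(ii) } K,\div K\in\bB^{-\beta}_{\infty,\infty},\ \ \beta\in[\tfrac{\alpha-1}2,\alpha-1).$$

\begin{remark}
The standard process satisfies {\bf(L)} by \cite[Lemma 5]{BJ07}. So does the cylindrical one, whose density is a product. The condition is preserved by invertible linear maps and by adding an independent symmetric $\alpha$-stable process. Hence it holds whenever the spectral measure dominates a multiple of the uniform measure, or has atoms in $d$ linearly independent directions.
\end{remark}

The meaning of \eqref{PS} is given by the following result of \cite{HW23}; see also \cite[Proposition 3.3 and Lemma 5.1]{HW26}.

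\begin{proposition}[Weak well-posedness and stability]\label{P:HW}
Let $Z$ be a symmetric non-degenerate $\alpha$-stable process in $\mR^D$, and let $B$ be a vector field on $\mR^D$ satisfying {\bf(K)}. For every initial law, $\mathrm dX=B(X)\dif t+\mathrm dZ$ has a weak solution, the drift integral being the $L^2$-limit of its mollified versions. It is unique in law among solutions obeying Krylov's estimate. Suppose that smooth fields $B_m$ with bounded derivatives of all orders $\ge0$ converge to $B$ in $\bB^{-\theta}_{\infty,\infty}$ for every $\theta>\beta$, together with their divergences in case (ii). Then the corresponding time marginals converge in total variation.
\end{proposition}

For fixed $N$ this applies to \eqref{PS} with $D=dN$. From now on, $(\mu_t)$ is the solution of \eqref{MF} constructed in Lemma \ref{L:MF}.

\subsection{Propagation of chaos}

\begin{theorem}[Propagation of chaos]\label{T:chaos}
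Assume {\bf(L)} and {\bf(K)}. There is a constant $c$ such that for every probability measure $\mu_0$, all $1\le k\le N$ and all $t\in[0,T]$,
$$\|\bP^{N,k}(t)-\mu_t^{\otimes k}\|_\var\le c\,\frac kN .$$
\end{theorem}

No moment or regularity of $\mu_0$, no symmetry of $K$, and no smallness of $K$ or $T$ is required. The rate cannot be improved, even for smooth kernels.

\begin{theorem}[Optimality]\label{T:low}
Let $d=1$, $K(x)=-\sin x$, and let $\mu_0$ be uniform on $[0,2\pi]$. For every $t>0$ there are $c_t>0$ and $N_t$ such that
$$\|\bP^{N,k}(t)-\mu_t^{\otimes k}\|_\var\ge c_t\,\frac kN\qquad\text{for all } N\ge N_t,\ 2\le k\le N.$$
\end{theorem}

\subsection{Convergence rates for the Euler scheme}

Set
$$\gamma_0:=\frac1\alpha\wedge\frac{\alpha-1}{2\alpha\beta}.$$
Then $\gamma_0=1/\alpha>1/2$ in case (i), and $\gamma_0>1/4$ in case (ii).

\begin{theorem}[Weak convergence rates]\label{T:euler}
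Assume {\bf(L)} and {\bf(K)}. Let $n\in\mN$, $1\le m\le n^{\gamma_0}$, $1\le k\le N$, and let $t\le T$ be a multiple of $1/n$.
\begin{itemize}
\item[(a)] For every probability measure $\mu_0$,
$$\|\bP^{N,k}_{m,n}(t)-\mu_t^{\otimes k}\|_\var\lesssim k\Big(\frac1N+m^{-(\alpha-1-\beta)}\Big).$$
\item[(b)] If $\mu_0$ has a density in $W^{r+3,1}(\mR^d)$, then
$$\|\bP^{N,k}_{m,n}(t)-\mu_t^{\otimes k}\|_\var\lesssim k\Big(\frac1N+\frac1n+m^{-r}\Big).$$
\end{itemize}
In particular, take $m=n^{\gamma_0}$, with $r=2$ in case (i) and $r=4$ in case (ii). Then the error in (b) is at most $ck(1/N+1/n)$.
\end{theorem}

\begin{example}
Let $H$ be a bounded $\theta$-H\"older function, $\theta<1$, which may be nowhere differentiable. The theorems apply to $K=\nabla H$ if $\theta>(3-\alpha)/2$. In dimension two they apply to $K=\nabla^\perp H$ if $\theta>2-\alpha$, which is the whole subcritical range.
\end{example}

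\begin{remark}
Theorem \ref{T:euler} compares the scheme with the mean-field law. It does not improve the order of \cite{HW26} for a fixed $N$. It shows that the part of the error responsible for that low order is at most $ck/N$. We do not treat Brownian noise or stable laws violating {\bf(L)}, and the constants depend on $T$.
\end{remark}

\section{Preliminaries}\label{S4}

We fix $\sigma\in(\beta,\alpha-1)$ and $s\in(0,\alpha-1-\beta)$, with $s>\beta$ in case (i). By scaling and $p_t=p_{t/j}^{*j}$, assumption {\bf(L)} gives
\begin{align}\label{grad}
|\nabla p_t|\le c_0t^{-1/\alpha}p_t,\qquad |\nabla^jp_t|\lesssim t^{-j/\alpha}p_t\quad(j\ge2).
\end{align}
We have $\|\nabla^jK_m\|_\infty\lesssim m^{\beta+j}$. With $\eps:=h^{1/\alpha}$, the condition $1\le m\le n^{\gamma_0}$ yields
\begin{align}\label{scales}
m\eps\le1,\qquad hm^\beta\le hm^{2\beta}\le\eps,\qquad hm^{1+2\beta}\le1,\qquad hm^{1+\beta+s}\le1 .
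\end{align}
The bounds in Theorem \ref{T:euler} are trivial when $h$ is bounded below. So we assume throughout that $h\le h_0$ for a small constant $h_0$.

\subsection{Besov spaces}

We use the standard product, duality and interpolation estimates of \cite[Chapter 2]{BCD11}. The H\"older seminorm of order $\theta$ is written $|\cdot|_\theta$.

\begin{lemma}\label{L:local}
Let $U$ be a ball of radius $\varrho\le1$ and $2U$ its double. Let $u$ be smooth, and let $\zeta$ be $\sigma$-H\"older with support in $U$. Then, for all $z\in\mR^d$,
$$\Big|\int K_m(y-z)\cdot\nabla u(y)\,\zeta(y)\dif y\Big|\lesssim\varrho^{d-\beta}\Big(\sup_{2U}|\nabla u|+\varrho^s|\nabla u|_{s;2U}\Big)\big(\|\zeta\|_\infty+\varrho^\sigma|\zeta|_\sigma\big).$$
\end{lemma}

\begin{proof}
The fields $\varrho^\beta K_m(y_0+\varrho\,\cdot)$ satisfy {\bf(K)} uniformly in $m$, $y_0$ and $\varrho\le1$. So we may take $\varrho=1$ and $z=0$. After subtracting a constant from $u$ and cutting it off, it suffices to prove
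$$\|K_m\cdot\nabla u\|_{\bB^{-\beta}_{\infty,\infty}}\lesssim\|u\|_{\bB^{1+s}_{\infty,\infty}},$$
because $\|\zeta\|_{\bB^\beta_{1,1}}\lesssim\|\zeta\|_\infty+|\zeta|_\sigma$. Both paraproducts in Bony's decomposition obey this bound. In case (i) so does the resonant term $R(K_m,\nabla u)$, since $s>\beta$. In case (ii) write it as $\div R(K_m,u)-R(\div K_m,u)$ and use $1+s>\beta$.
\end{proof}

\subsection{The mean-field equation}

\begin{lemma}\label{L:MF}
For every probability measure $\mu_0$ there are smooth probability densities $\mu_t$, $0<t\le T$, such that, with $v_t:=K*\mu_t$,
\begin{align}\label{mild}
\mu_t=P_t\mu_0-\int_0^t\div P_{t-u}(v_u\mu_u)\dif u .
\end{align}
With $\lambda=t^{1/\alpha}$ they satisfy, for each $j\ge0$,
\begin{align}\label{reg}
\|\nabla^j\mu_t\|_1\lesssim\lambda^{-j},\qquad\|\nabla^jv_t\|_\infty\lesssim\lambda^{-j-\beta},
\end{align}
and
\begin{align}\label{self}
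|\mu_t(z)-\mu_t(y)|\lesssim(|z-y|/\lambda)^\sigma\mu_t(y)\qquad\text{for }|z-y|\le\lambda .
\end{align}
If $\mu_0\in W^{r+3,1}$, the two bounds in \eqref{reg} hold with $\lambda=1$, for $j\le r+2$ and $j\le r+1$ respectively.
\end{lemma}

\begin{proof}
\step1 Replace $K$ by $K_m$. The equation then has a classical solution, and the usual bootstrap shows that the norms below are finite. We bound them uniformly in $m$. Write $\|\cdot\|_{(\eta)}$ for the norm of $\bB^\eta_{1,\infty}$, and let $\eta>\beta$. For a probability density $\mu$ and $v=K_m*\mu$, interpolation gives
$$\|v\|_\infty\lesssim\|\mu\|_{(\eta)}^{\beta/\eta},\qquad\|\mu\|_{(\eta-\beta)}\lesssim\|\mu\|_{(\eta)}^{1-\beta/\eta},\qquad\|v\|_{\bB^{\eta-\beta}_{\infty,\infty}}\lesssim\|\mu\|_{(\eta)}.$$
The tame product estimate yields $\|v\mu\|_{(\eta-\beta)}\lesssim\|\mu\|_{(\eta)}$. Hence, for $t'<t$,
$$\|\mu_t\|_{(\eta)}\le\|P_{t-t'}\mu_{t'}\|_{(\eta)}+c\int_{t'}^t(t-u)^{\kappa-1}\|\mu_u\|_{(\eta)}\dif u.$$
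Take $t'=t/2$. Then $M:=\sup_{t\le T_1}t^{\eta/\alpha}\|\mu_t\|_{(\eta)}$ satisfies $M\le c+cT_1^\kappa M$, so $M\lesssim1$ for small $T_1$. The constants do not depend on the initial law, so restarting at $t-T_1$ gives $\|\mu_t\|_{(\eta)}\lesssim t^{-\eta/\alpha}$ on $(0,T]$. If $\mu_0\in W^{r+3,1}$, take $t'=0$ and use Gronwall's inequality to get $\|\mu_t\|_{(r+3)}\lesssim1$. In both cases \eqref{reg} follows by interpolation and
\begin{align}\label{conv}
\|K*f\|_\infty+\|K_m*f\|_\infty\lesssim\lambda^{-\beta}(\|f\|_1+\lambda\|\nabla f\|_1),\qquad0<\lambda\lesssim1 .
\end{align}

These solutions are tight, since their drifts are $O(t^{-\beta/\alpha})$. Together with their time derivatives they are bounded in every $W^{j,1}$, locally uniformly in $t>0$. A subsequence therefore converges as $m\to\infty$ to a solution of \eqref{mild} satisfying \eqref{reg}.

\step2 View \eqref{mild} as a linear equation with the given drift $v$. By \eqref{grad} and $\|v_u\|_\infty\lesssim u^{-\beta/\alpha}$, the $j$-th term of its Neumann series is at most $(ct^\kappa)^jP_t\mu_0$ in absolute value. For small $T_1$ the equation is a contraction in $L^\infty([0,T_1];L^1)$, so the series equals $\mu_t$. After decreasing $T_1$, we get $\frac12P_t\mu_0\le\mu_t\le2P_t\mu_0$ for $t\le T_1$.

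Let $G_u$ be the integrand in \eqref{mild} and $\tau:=(t-u)^{1/\alpha}$. Then
$$|G_u|+\tau|\nabla G_u|\lesssim\tau^{-1}u^{-\beta/\alpha}P_t\mu_0 .$$
By \eqref{grad}, $P_t\mu_0$ changes by a bounded factor over distances $t^{1/\alpha}$. So for $|z-y|\le t^{1/\alpha}$,
$$|G_u(z)-G_u(y)|\lesssim|z-y|^\sigma\tau^{-1-\sigma}u^{-\beta/\alpha}P_t\mu_0(y).$$
Since $1+\sigma<\alpha$, integration in $u$ gives \eqref{self} for $t\le T_1$. For larger $t$, restart at $t-T_1$ and chain a bounded number of increments.
\end{proof}

Theorem \ref{T:chaos} will show that $\mu_t$ does not depend on the subsequence chosen above. Next we estimate the error of one step started from the exact solution. Let $\nu_a$ be the law of $\xi+h(K_m*\mu_{ah})(\xi)+L_h$, where $\xi$ has law $\mu_{ah}$ and is independent of $L$.

\begin{lemma}\label{L:cons}
The sum $\sum_{(a+1)h\le T}\|\nu_a-\mu_{(a+1)h}\|_1$ is at most $cm^{-(\alpha-1-\beta)}$. If $\mu_0\in W^{r+3,1}$, it is at most $c(h+m^{-r})$.
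\end{lemma}

\begin{proof}
Put $t=ah$ and $v=K_m*\mu_t$. In the general case assume $a\ge1$ and put $\lambda=t^{1/\alpha}$. In the regular case put $\lambda=1$. The field $v$ obeys the same bounds \eqref{reg} as $v_t$, and $h\lambda^{-1-\beta}\le h^\kappa$ is small. So for $\theta\in[0,1]$ the map $\chi_\theta(y)=y+\theta hv(y)$ is a diffeomorphism, with $\|\nabla\chi_\theta-\mathrm{Id}\|_\infty\le\frac12$ and $\|\nabla^{j+1}\chi_\theta\|_\infty\lesssim\lambda^{-j}$ for $j=1,2$. Taylor's formula gives
$$(\chi_1)_\#\mu_t=\mu_t-h\div(v\mu_t)+h^2\int_0^1(1-\theta)\div\div\big[(\chi_\theta)_\#(v\otimes v\,\mu_t)\big]\dif\theta .$$
The last term has $L^1$-norm $O(h^2\lambda^{-2-2\beta})$. With $g_t:=\div(v_t\mu_t)$, equation \eqref{mild} now yields
$$\|\nu_a-\mu_{t+h}\|_1\lesssim\int_0^h\|P_{h-u}g_{t+u}-P_hg_t\|_1\dif u+h\|\div((v_t-v)\mu_t)\|_1+h^2\lambda^{-2-2\beta}.$$
Use $\|\sL f\|_1\lesssim\lambda^{-\alpha}(\|f\|_1+\lambda^2\|\nabla^2f\|_1)$, together with \eqref{MF}, \eqref{reg} and \eqref{conv}. This gives $\|\nabla^j\partial_t\mu_t\|_1\lesssim\lambda^{-j-\alpha}$ for $j\le2$, and then $\|(\partial_t-\sL)g_t\|_1\lesssim\lambda^{-1-\beta-\alpha}$. The moment conditions on $\phi$ give
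$$\|\nabla^j(v_t-v)\|_\infty\lesssim\lambda^{-j-\beta}\big(1\wedge(m\lambda)^{-r}\big),\qquad j=0,1.$$
Therefore
$$\|\nu_a-\mu_{t+h}\|_1\lesssim h\lambda^{-1-\beta}\Big[h\lambda^{-\alpha}+\big(1\wedge(m\lambda)^{-r}\big)\Big].$$
In the regular case this sums to $O(h+m^{-r})$. In the general case the sum over $a\ge1$ is $O(h^\kappa+m^{-\alpha\kappa})$. For $a=0$, comparison with $P_h\mu_0$ gives the bound $c(hm^\beta/\eps+h^\kappa)\lesssim h^\kappa$. Finally, $h^\kappa\le m^{-\alpha\kappa}$.
\end{proof}

\subsection{Averaging over random sets of particles}

Call $(f^J)_{J\subset[N],\,|J|\le2}$ a \emph{family} if each $f^J$ is a bounded measurable function on $(\mR^d)^N$ that does not depend on $(x_j)_{j\in J}$. We write $f=f^\emptyset$, $f^i=f^{\{i\}}$, $f^{ij}=f^{\{i,j\}}$, and
$$\Delta_if=\Delta_{ii}f:=f-f^i,\qquad\Delta_{ij}f:=f-f^i-f^j+f^{ij}\quad(i\ne j).$$
For a smooth family and all $i,j$, equal or not,
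\begin{align}\label{ident}
\nabla_i\Delta_jf=\nabla_i\Delta_{ij}f,\qquad\nabla_if=\nabla_i\Delta_{ii}f,\qquad\nabla_j\nabla_if=\nabla_j\nabla_i\Delta_{ij}f,
\end{align}
where $\nabla_i$ is the gradient in $x_i$.

\begin{lemma}\label{L:thin}
Let $k\le N/4$, and let $\varphi$ be measurable on $(\mR^d)^k$ with $|\varphi|\le1$. There are a family $(f^J)$ and a number $\vartheta\ge1/6$ with the following properties. Every exchangeable law $\pi$ with $k$-particle marginal $\pi_k$ satisfies $\<\pi,f\>=\vartheta\<\pi_k,\varphi\>$. At every point,
\begin{align}\label{bessel}
|\Delta_if|\le4k/N,\qquad\sum_{i,j=1}^N|\Delta_{ij}f|\le8k .
\end{align}
\end{lemma}

\begin{proof}
Let $I\subset[N]$ contain each index independently with probability $\mathsf p=2k/N\le\frac12$. Put $F(I,x)=\varphi(x_{i_1},\dots,x_{i_k})$, where $i_1<\dots<i_k$ are the $k$ smallest elements of $I$. Put $F(I,x)=0$ if $|I|<k$. Define $f^J(x):=\mE F(I\setminus J,x)$. The identity holds with $\vartheta=\mP(|I|\ge k)$, which is at least $1/6$ by the Paley--Zygmund inequality. Clearly $|\Delta_if|\le2\mathsf p$.

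With $\xi_i:=\mathbf 1_{i\in I}-\mathsf p$, we have
$$\Delta_if=\frac{\mE[F\xi_i]}{1-\mathsf p},\qquad\Delta_{ij}f=\frac{\mE[F\xi_i\xi_j]}{(1-\mathsf p)^2}\quad(i\ne j).$$
The variables $\xi_i$ and $\xi_i\xi_j$, $i<j$, are orthogonal, and $\mE\xi_i^2=\mathsf p(1-\mathsf p)$. Bessel's inequality gives $\sum_i|\Delta_if|^2\le2\mathsf p$ and $\sum_{i\ne j}|\Delta_{ij}f|^2\le8\mathsf p^2$. By the Cauchy--Schwarz inequality, the sum in \eqref{bessel} is at most $2\sqrt k+4\sqrt2\,k$.
\end{proof}

\section{Heat-kernel estimates uniform in $N$}\label{S5}

We work on $(\mR^d)^N$ with the norm $|x|_1:=\sum_i|x_i|$. The operator $P^i_t$ is $P_t$ acting on $x_i$, and $P^\otimes_t:=\prod_iP^i_t$. The letter $\psi$ denotes a bounded nonnegative measurable function. In this section $a,b,q$ are positive integers not exceeding $T/h$, and $\ell_a:=(ah)^{1/\alpha}$. We will use
\begin{align}\label{beta}
\ell_a\wedge\ell_b\asymp\frac{\ell_a\ell_b}{\ell_{a+b}},\qquad\sum_{a+b=q}h\,\ell_a^{-\eta}\ell_b^{-\eta'}\lesssim\ell_q^{\alpha-\eta-\eta'}\quad(0\le\eta,\eta'<\alpha).
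\end{align}

\subsection{Subsystems and local norms}

A \emph{drift map} is a map of the form
$$\tilde\Phi(x)_i=x_i+\frac hN\sum_{j\ne i}c_{ij}K_m(x_i-x_j)+h\,c_*(K_m*\rho)(x_i),$$
with constants $c_{ij},c_*\in[0,1]$ and a probability measure $\rho$. The matrices $E_{il}:=\nabla_i\tilde\Phi_l-\delta_{il}\mathrm{Id}$ satisfy
\begin{align}\label{jac}
|E_{il}(x)|+\frac{|E_{il}(x)-E_{il}(y)|}{m|x-y|_1}\lesssim hm^{1+\beta}\Big(\delta_{il}+\frac1N\Big).
\end{align}
In particular, drift maps are uniformly Lipschitz for $|\cdot|_1$.

For $A\subset[N]$, let $\Phi^A$ be the drift map with $c_{ij}=\mathbf 1_{i,j\in A}$ and $c_*=0$. Thus only the particles in $A$ interact. By \eqref{scales},
\begin{align}\label{close}
|\Phi^A(x)-\Phi^{A\setminus i}(x)|_1\lesssim hm^\beta\le\eps .
\end{align}
Define the Markov operators
$$C^Af:=f\circ\Phi^A,\qquad S^A_q:=P^\otimes_h(C^AP^\otimes_h)^{q-1}.$$
We omit the superscript when $A=[N]$. The $q$-step transition operator of \eqref{EM} is $CS_q$. We have $S^A_{a+b}=S^A_aC^AS^A_b$, and for any $A,B$,
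\begin{align}\label{duh}
S^A_q-S^B_q=\sum_{a+b=q}S^B_a(C^A-C^B)S^A_b=\sum_{a+b=q}S^A_a(C^A-C^B)S^B_b .
\end{align}
If $i\notin B$, then
\begin{align}\label{fact}
S^B_q=P^i_{qh}Q_q=Q_qP^i_{qh},
\end{align}
where $Q_q$ is a Markov operator acting on the variables other than $x_i$.

For $\eps\le\ell\lesssim1$, put $\omega_\ell(\delta):=(\delta/\ell)^s\wedge(\delta/\eps)$ and
$$[g]_\ell(x):=|g(x)|+\sup_{0<|y-x|_1\le\ell}\frac{|g(y)-g(x)|}{\omega_\ell(|y-x|_1)} .$$
A function $W\ge0$ is \emph{$\ell$-moderate} if $W(y)\le\e^{c|y-x|_1/\ell}W(x)$ for all $x,y$. This holds if $\ell|\nabla_iW|\le cW$ for every $i$. A moderate function changes by a bounded factor when its argument moves by $O(\eps)$. We use this with \eqref{close} without further comment.

\begin{lemma}\label{L:norm}
Let $\eps\le\tau\le\ell$ and let $W$ be $\ell$-moderate.
\begin{itemize}
\item[(a)] If $[g]_\tau\le W$, then $[g]_\ell\lesssim(\ell/\tau)^sW$.
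\item[(b)] If $[g]_\ell\le W$ and $\tilde\Phi$ is a drift map, then $W\circ\tilde\Phi$ is $\ell$-moderate and $[g\circ\tilde\Phi]_\ell\lesssim W\circ\tilde\Phi$.
\item[(c)] If $|g|+\ell\max_i|\nabla_ig|\le W$, then $[g]_\ell\lesssim W$. Conversely, $\eps|\nabla_ig|\le[g]_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Use $\omega_\tau\le(\ell/\tau)^s\omega_\ell$, then $\omega_\ell(c\delta)\le c\,\omega_\ell(\delta)$ for $c\ge1$, and $\delta/\ell\le\omega_\ell(\delta)\le\delta/\eps$ for $\delta\le\ell$. In (a) and (b), an increment over a distance exceeding the given scale is bounded by the sum of the two values of $|g|$.
\end{proof}

The next lemma is the only place in this section where Lemma \ref{L:local} enters.

\begin{lemma}\label{L:int}
Let $w$ be smooth with $[\nabla_lw]_\ell\le W_l$ for all $l$, where each $W_l$ is $\ell$-moderate. Let $\tilde\Phi$ be a drift map, let $i\ne j$, and put
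$$F(x):=K_m(x_i-x_j)\cdot(\nabla_iw)(\tilde\Phi(x)),\qquad W:=\Big(W_i+\frac1N\sum_lW_l\Big)\circ\tilde\Phi .$$
Let $\tau>0$, and let $\rho$ be a density on $\mR^d$ with $|\rho(z)-\rho(y)|\lesssim(|z-y|/\tau)^\sigma\rho(y)$ for $|z-y|\le\tau$. Then
$$\Big|\int F(x)\rho(x_i)\dif x_i\Big|\lesssim(\tau\wedge\ell)^{-\beta}\int W(x)\rho(x_i)\dif x_i .$$
\end{lemma}

\begin{proof}
Put $u:=w\circ\tilde\Phi$. Then $\nabla_iu=(\nabla_iw)\circ\tilde\Phi+R$, where $R=\sum_lE_{il}^\top(\nabla_lw)\circ\tilde\Phi$. By \eqref{jac} and \eqref{scales},
$$|K_m(x_i-x_j)\cdot R|\lesssim hm^{1+2\beta}W\le W .$$
Also $hm^{1+\beta}(1\wedge m\delta)\lesssim\omega_\ell(\delta)$, again by \eqref{scales}. With Lemma \ref{L:norm}(b), this gives $[\nabla_iu]_\ell\lesssim W$.

It remains to treat $K_m(x_i-x_j)\cdot\nabla_iu$. Freeze all variables except $x_i$. Take a smooth partition of unity $(\zeta_U)$ subordinate to boundedly overlapping balls $U$ of radius $\varrho=(\tau\wedge\ell\wedge1)/4$. Both $W$ and $\rho$ vary by a bounded factor on $2U$. Lemma \ref{L:local} with $\zeta=\zeta_U\rho$ bounds the contribution of $U$ by $c\varrho^{-\beta}\int_UW\rho\dif x_i$. Sum over $U$.
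\end{proof}

\begin{definition}
A function $F$ is a \emph{source for $A$ of age $b$ and size $\psi$} if $F=\sum_{i=1}^NF_i$ and there are $\psi_i\ge0$ with $\sum_i\psi_i\le\psi$ such that
$$|P^i_tF_i|\le(t^{1/\alpha}\wedge\ell_b)^{-\beta}P^i_tC^AS^A_b\psi_i\qquad\text{for all }t\in(0,T],\ i\in[N].$$
\end{definition}

Sizes add when sources are added. A function bounded in absolute value by $C^AS^A_b\psi$ is a source of size $c\psi$.

\begin{lemma}\label{L:source}
Suppose that $S^A_b\psi$ is $\ell_b$-moderate for all $\psi$. Let $\ell_b[\nabla_lw]_{\ell_b}\le S^A_b\psi_l$ for all $l$, and put $\bar\psi:=\frac1N\sum_l\psi_l$.
\begin{itemize}
\item[(a)] If $\tilde\Phi$ is a drift map with $|\tilde\Phi-\Phi^A|_1\lesssim\eps$, then $K_m(x_i-x_j)\cdot(\nabla_iw)\circ\tilde\Phi$ is a source for $A$ of age $b$ and size $c\ell_b^{-1}(\psi_i+\bar\psi)$.
\item[(b)] If $D$ differs from $A$ in at most two elements, then $(C^D-C^{D\setminus i})w$ is a source for $A$ of age $b$ and size $ch\ell_b^{-1}(\psi_i+\bar\psi)$.
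\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Lemma \ref{L:int} with $\rho=p_t(z-\cdot)$, which is allowed by \eqref{grad}. For (b) we may assume $i\in D$. With the drift maps $\Phi_\theta:=\theta\Phi^D+(1-\theta)\Phi^{D\setminus i}$, the function in question equals
$$\frac hN\sum_{l\in D\setminus i}\int_0^1\Big[K_m(x_i-x_l)\cdot(\nabla_iw)\circ\Phi_\theta+K_m(x_l-x_i)\cdot(\nabla_lw)\circ\Phi_\theta\Big]\dif\theta .$$
Apply (a) to each term and add the sizes.
\end{proof}

\subsection{Removing one particle}

Source terms will be summed against the weights
$$\theta_{a,b}:=h\,\ell_b^{-1}(\ell_{a+b}/\ell_a)^{1+s}(\ell_a\wedge\ell_b)^{-\beta}.$$
Since $1+s+\beta<\alpha$, \eqref{beta} gives
\begin{align}\label{theta}
\sum_{a+b=q}\theta_{a,b}\lesssim(qh)^\kappa,\qquad\lim_{\lambda\to\infty}\ \sup_{h,q}\sum_{a+b=q}\theta_{a,b}\,\e^{-\lambda ah}=0 .
\end{align}
For the second claim, fix $\delta>0$. The terms with $ah\le\delta$ contribute $O(\delta^{\kappa-s/\alpha})$ and the others $O(\e^{-\lambda\delta})$.

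\begin{proposition}\label{P:kernel}
For all $A\subset[N]$, $i\in[N]$ and $qh\le T$:
\begin{itemize}
\item[(a)] $S^A_q\psi\asymp S^{A\setminus i}_q\psi$.
\item[(b)] $\ell_q[\nabla_iS^A_qf]_{\ell_q}\lesssim S^A_q|f|$ for bounded measurable $f$. In particular, $S^A_q\psi$ is $\ell_q$-moderate.
\item[(c)] If $a+b=q$ and $F$ is a source for $A$ of age $b$ and size $h\ell_b^{-1}\psi$, then
$$|S^A_aF|+\ell_q[\nabla_iS^A_aF]_{\ell_q}\lesssim\theta_{a,b}\,S^A_q\psi .$$
\end{itemize}
\end{proposition}

\begin{proof}
\step1 We first work up to a small time $T_0$. We prove by induction on $q\le T_0/h$ that, for all $A$, $i$ and $\psi$,
\begin{align}
|S^A_q\psi-S^{A\setminus i}_q\psi|&\le\tfrac12S^{A\setminus i}_q\psi,\label{H1}\\
\ell_q|\nabla_iS^A_q\psi|&\le\Lambda_0S^A_q\psi,\label{H2}\\
\ell_q[\nabla_iS^A_q\psi]_{\ell_q}&\le\Lambda_1S^A_q\psi,\label{H3}\\
|S^A_aF|&\le3(\ell_a\wedge\ell_b)^{-\beta}S^A_q\psi.\label{H4}
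\end{align}
In \eqref{H4}, $a+b=q$ and $F$ is any source for $A$ of age $b$ and size $\psi$.

The constants are chosen as follows. Put $\Lambda_0:=2(c_0+1)$. If $i\notin B$, then \eqref{fact} and \eqref{grad} give
\begin{align}\label{free1}
\ell_q|\nabla_iS^B_q\psi|\le c_0S^B_q\psi .
\end{align}
If moreover \eqref{H2} holds at time $q$, they give $\ell_q^2|\nabla_l\nabla_iS^B_q\psi|\lesssim S^B_q\psi$ for every $l$. Lemma \ref{L:norm}(c) then yields
\begin{align}\label{free2}
\ell_q[\nabla_iS^B_q\psi]_{\ell_q}\le\Lambda'S^B_q\psi,
\end{align}
where $\Lambda'$ depends only on $\Lambda_0$ and the noise. Put $\Lambda_1:=2(\Lambda'+1)$. Below, implicit constants may depend on $\Lambda_0$ and $\Lambda_1$, but not on $T_0$ or $q$.

For $q=1$ the claims hold because $S^A_1=P^\otimes_h$. Let $q\ge2$ and assume them at all earlier times.

\step2 We record how bounds on a source give bounds on derivatives. Let $F$ be a source for $A$ of age $b$ and size $\psi$, and put $W:=C^AS^A_b\psi$. Let $a<q$ and $D\subset[N]$. We claim that if
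$$|S^D_{a'}F|\lesssim(\ell_{a'}\wedge\ell_b)^{-\beta}S^D_{a'}W\qquad\text{for all }a'<a,$$
then for every $l$,
\begin{align}\label{obs}
\ell_a[\nabla_lS^D_aF]_{\ell_a}\lesssim(\ell_a\wedge\ell_b)^{-\beta}S^D_aW .
\end{align}
For $a\ge2$, write $S^D_a=S^D_{a-a'}C^DS^D_{a'}$ with $a'=\lfloor a/2\rfloor$. Then apply \eqref{H3} at time $a-a'$ and Lemma \ref{L:norm}(a). For $a=1$, the definition of a source gives $|P^\otimes_{h/2}F|\lesssim\eps^{-\beta}P^\otimes_{h/2}W$. Apply $P^\otimes_{h/2}$ again, and use \eqref{grad} and Lemma \ref{L:norm}(c).

\step3 We prove \eqref{H4} at time $q$ by a second induction, on $a$. By linearity we may assume $F=F_i$ for a single index $i$. Put $B:=A\setminus i$. For $a'\le a$, \eqref{fact} and \eqref{H1} give
\begin{align}\label{main4}
|S^B_{a'}F|\le(\ell_{a'}\wedge\ell_b)^{-\beta}S^B_{a'}W\le2(\ell_{a'}\wedge\ell_b)^{-\beta}S^A_{a'+b}\psi .
\end{align}
For $a'<a$ we have $a'+b<q$, so $S^A_{a'+b}\psi$ is $\ell_{a'+b}$-moderate. By \eqref{obs} and Lemma \ref{L:norm}(a),
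$$[\nabla_lS^B_{a'}F]_{\ell_{a'+b}}\lesssim\ell_q^s\,\ell_{a'}^{-1-s}(\ell_{a'}\wedge\ell_b)^{-\beta}S^A_{a'+b}\psi .$$
By Lemma \ref{L:source}(b), $(C^A-C^B)S^B_{a'}F$ is therefore a source for $A$ of age $a'+b$ and size
$$ch\,\ell_q^s\,\ell_{a'}^{-1-s}(\ell_{a'}\wedge\ell_b)^{-\beta}\psi .$$
Insert this in the second form of \eqref{duh}, and use \eqref{H4} with $a''<a$. We find that $|S^A_aF-S^B_aF|$ is at most $cS^A_q\psi$ times
\begin{align*}
&\ell_q^s\sum_{a'+a''=a}h\,\ell_{a'}^{-1-s}(\ell_{a'}\wedge\ell_b)^{-\beta}(\ell_{a''}\wedge\ell_{a'+b})^{-\beta}\\
&\qquad\asymp\ell_q^{s+\beta}\ell_b^{-\beta}\sum_{a'+a''=a}h\,\ell_{a'}^{-1-s-\beta}\ell_{a''}^{-\beta}
\lesssim\ell_q^s\,\ell_a^{\alpha-1-s-\beta}(\ell_a\wedge\ell_b)^{-\beta}\le T_0^\kappa(\ell_a\wedge\ell_b)^{-\beta}.
\end{align*}
Here we used \eqref{beta}; the factors $\ell_{a'+b}^{\pm\beta}$ cancel. Together with \eqref{main4}, this gives \eqref{H4} if $T_0$ is small.

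\step4 We prove \eqref{H1}--\eqref{H3} at time $q$. Let $B:=A\setminus i$. For $b<q$, the induction hypothesis and Lemma \ref{L:source}(b) show that
$$F_b:=(C^A-C^B)S^A_b\psi$$
is a source for $B$ of age $b$ and size $ch\ell_b^{-1}\psi$. By \eqref{H4} and \eqref{obs}, for $a+b=q$,
\begin{align}\label{piece}
|S^B_aF_b|+\ell_a[\nabla_iS^B_aF_b]_{\ell_a}\lesssim h\ell_b^{-1}(\ell_a\wedge\ell_b)^{-\beta}S^B_q\psi .
\end{align}
The first form of \eqref{duh} and \eqref{theta} show that $G:=S^A_q\psi-S^B_q\psi$ satisfies
$$|G|+\ell_q|\nabla_iG|\lesssim T_0^\kappa S^B_q\psi .$$
For small $T_0$ this gives \eqref{H1} and, with \eqref{free1}, also \eqref{H2}. These now hold at time $q$ for all $A$ and $i$, so $S^B_q\psi$ is $\ell_q$-moderate. Applying Lemma \ref{L:norm}(a) to \eqref{piece} and summing gives $\ell_q[\nabla_iG]_{\ell_q}\lesssim T_0^\kappa S^B_q\psi$. With \eqref{free2} this proves \eqref{H3} and closes the induction.

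\step5 We extend the bounds to $[0,T]$. Let $q_0:=\lfloor T_0/(2h)\rfloor$. Taking $h_0\le T_0/2$, we have $q_0\ge1$ and $\ell_{q_0}\asymp1$. For $q>q_0$, write $S^A_q=S^A_{q_0}C^AS^A_{q-q_0}$. Then \eqref{H2}, \eqref{H3} and Lemma \ref{L:norm}(a) give (b). Iterating \eqref{H1} over a bounded number of blocks gives (a); between blocks, $C^A$ and $C^{A\setminus i}$ are exchanged by \eqref{close}.

A source of age $b>q_0$ and size $\psi$ is also a source of age $q_0$ and size $C^AS^A_{b-q_0}\psi$. For $a>q_0$ we can write $S^A_a=S^A_{a-q_0}C^AS^A_{q_0}$ and use positivity. So \eqref{H4} holds for all $(a+b)h\le T$ with a larger constant. Step 2 and Lemma \ref{L:norm}(a) then give (c).
\end{proof}

\subsection{Removing two particles}

Let $(f^J)$ be a family. Then $w^J_q:=S^{[N]\setminus J}_qf^J$ is a smooth family for each $q$. Put
$$\psi_{ij}:=|\Delta_{ij}f|,\qquad r_i:=\frac1N\sum_l\psi_{il},\qquad\bar r:=\frac1N\sum_ir_i,$$
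and define
$$\hat\psi_{ii}:=\psi_{ii}+\frac1N\sum_l\psi_{ll},\qquad\hat\psi_{ij}:=\psi_{ij}+r_i+r_j+\bar r\quad(i\ne j).$$
The array $\hat\psi$ is symmetric. Direct summation gives $\frac1N\sum_l\hat\psi_{ll}\le2\hat\psi_{ii}$ and $\frac1N\sum_l\hat\psi_{il}\lesssim r_i+\bar r$. Hence, for $i\ne j$,
\begin{align}\label{avg}
\frac1N\sum_l(\hat\psi_{il}+\hat\psi_{lj})+\frac1{N^2}\sum_{l,l'}\hat\psi_{ll'}\lesssim\hat\psi_{ij}.
\end{align}
The diagonal terms are included in these sums. Moreover,
\begin{align}\label{total}
\sum_{i,j}\hat\psi_{ij}\lesssim\sum_{i,j}\psi_{ij}.
\end{align}

\begin{proposition}\label{P:infl}
For all $i,j\in[N]$ and $qh\le T$,
$$|\Delta_{ij}w_q|+\ell_q[\nabla_i\Delta_{ij}w_q]_{\ell_q}\lesssim S_q\hat\psi_{ij}.$$
\end{proposition}

The operator $S_q$ on the right is the same for all pairs, so these estimates can be summed pointwise.

\begin{proof}
We show by induction on $q$ that the left side is at most $M_qS_q\hat\psi_{ij}$, where $M_q:=M\e^{\lambda qh}$. The constants $M$ and $\lambda$ are chosen at the end, and implicit constants do not depend on them. Fix $i,j$ and put $B:=[N]\setminus\{i,j\}$.

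\step1 The recursion $w^J_{b+1}=P^\otimes_hC^{[N]\setminus J}w^J_b$ gives $\Delta_{ij}w_{b+1}=P^\otimes_h(C^B\Delta_{ij}w_b+R_b)$. Hence
\begin{align}\label{duh2}
\Delta_{ij}w_q=S^B_q\Delta_{ij}f+\sum_{a+b=q}S^B_aR_b .
\end{align}
Here $R_b=(C-C^B)w_b$ if $i=j$. If $i\ne j$,
\begin{align}\label{Rb}
R_b=(C^{B\cup i}-C^B)\Delta_jw_b+(C^{B\cup j}-C^B)\Delta_iw_b+(C-C^{B\cup i}-C^{B\cup j}+C^B)w_b .
\end{align}
We claim that for $b<q$, $R_b$ is a source for $[N]$ of age $b$ and size $cM_bh\ell_b^{-1}\hat\psi_{ij}$.

\step2 By \eqref{ident} and the induction hypothesis, for all $l$ and $l'$,
\begin{align}
\ell_b[\nabla_lw_b]_{\ell_b}&\le M_bS_b\hat\psi_{ll},\qquad\ell_b[\nabla_l\Delta_{l'}w_b]_{\ell_b}\le M_bS_b\hat\psi_{ll'},\label{ih1}\\
\eps\ell_b|\nabla_{l'}\nabla_lw_b|&\le M_bS_b\hat\psi_{ll'},\label{ih2}
\end{align}
where \eqref{ih2} uses Lemma \ref{L:norm}(c). For $i=j$, the claim follows from \eqref{ih1} and Lemma \ref{L:source}(b). For $i\ne j$, the same lemma and \eqref{avg} handle the first two terms of \eqref{Rb}.

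For the third term, put $U:=\Phi^{B\cup i}-\Phi^B$, $V:=\Phi^{B\cup j}-\Phi^B$ and $\Phi':=\Phi^B+U+V$. The drift map $\Phi'$ differs from $\Phi$ only by the interaction between $i$ and $j$. The third term equals
$$\big[w_b\circ\Phi-w_b\circ\Phi'\big]+\int_0^1\!\!\int_0^1\sum_{l,l'}(\nabla_l\nabla_{l'}w_b)(\Phi^B+\theta U+\theta'V)[U_l,V_{l'}]\dif\theta\dif\theta' .$$
The bracket is $h/N$ times an average of expressions
$$K_m(x_i-x_j)\cdot(\nabla_iw_b)\circ\tilde\Phi+K_m(x_j-x_i)\cdot(\nabla_jw_b)\circ\tilde\Phi,$$
with $\tilde\Phi$ on the segment from $\Phi'$ to $\Phi$. By Lemma \ref{L:source}(a), it is a source of size $cM_bh\ell_b^{-1}(\hat\psi_{ii}+\hat\psi_{jj})/N$. By \eqref{avg}, this has the required form.

In the double integral, $|U_l|\lesssim hm^\beta(\delta_{il}+1/N)$ and $|V_{l'}|\lesssim hm^\beta(\delta_{jl'}+1/N)$. By \eqref{ih2}, \eqref{avg} and \eqref{scales}, its absolute value is at most
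$$c\,\frac{h^2m^{2\beta}}{\eps\ell_b}M_b\,CS_b\hat\psi_{ij}\le cM_bh\ell_b^{-1}CS_b\hat\psi_{ij}.$$
This proves the claim.

\step3 By Proposition \ref{P:kernel}(a) and \eqref{close}, a source for $[N]$ is a source for $B$ with comparable size. Apply Proposition \ref{P:kernel} to \eqref{duh2}:
$$|\Delta_{ij}w_q|+\ell_q[\nabla_i\Delta_{ij}w_q]_{\ell_q}\le\Big(c_1+c_2M_q\sum_{a+b=q}\theta_{a,b}\e^{-\lambda ah}\Big)S_q\hat\psi_{ij}.$$
Take $M=2c_1$. By \eqref{theta}, we can choose $\lambda$ so that $c_2$ times the sum is at most $\frac12$. This closes the induction; for $q=1$ the sum is empty.
\end{proof}

\section{Weak convergence rates}\label{S6}

\subsection{Euler's scheme}

\begin{proof}[Proof of Theorem \ref{T:euler}]
The bounds are trivial for $k>N/4$, so let $k\le N/4$. Let $|\varphi|\le1$, let $(f^J)$ be given by Lemma \ref{L:thin}, and let $w^J_b$ and $\hat\psi_{ij}$ be as in Proposition \ref{P:infl}. By \eqref{bessel} and \eqref{total},
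\begin{align}\label{sums}
\hat\psi_{ii}\lesssim k/N,\qquad\sum_{i,j}\hat\psi_{ij}\lesssim k
\end{align}
at every point. Write $t=qh$. The law of $Y_t$ is exchangeable, so it suffices to bound $\mE f(Y_t)-\<\mu_t^{\otimes N},f\>$.

\step1 Put $u_0:=f$ and $u_b:=Cw_b$ for $b\ge1$. Then $\mE f(Y_t)=\<\mu_0^{\otimes N},u_q\>$ and $w_b=P^\otimes_hu_{b-1}$. For $0\le a<q$, set
$$b:=q-a,\qquad\rho:=\mu_{ah},\qquad v:=K_m*\rho,$$
and define the drift maps
$$\Phi_\theta(x)_i:=x_i+\theta\frac hN\sum_{j\ne i}K_m(x_i-x_j)+(1-\theta)h\,v(x_i),\qquad\theta\in[0,1].$$
We have $\Phi_1=\Phi$ and $\<\rho^{\otimes N},w_b\circ\Phi_0\>=\<\nu_a^{\otimes N},u_{b-1}\>$. Telescoping gives
$$\mE f(Y_t)-\<\mu_t^{\otimes N},f\>=\sum_{a=0}^{q-1}\big(\sI_1(a)+\sI_2(a)\big),$$
where
$$\sI_1(a):=\<\rho^{\otimes N},w_b\circ\Phi_1-w_b\circ\Phi_0\>,\qquad\sI_2(a):=\<\nu_a^{\otimes N}-\mu_{(a+1)h}^{\otimes N},u_{b-1}\>.$$

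\step2 We estimate $\sI_1(a)$. Put $G_{ij}:=\ell_b^{-1}(S_b\hat\psi_{ij})\circ\Phi_\theta$. Since $S_b$ is Markov, \eqref{sums} gives
\begin{align}\label{Gsum}
\sum_{i,j}G_{ij}\lesssim k\ell_b^{-1}.
\end{align}
With $K^\circ_{ij}(x):=K_m(x_i-x_j)-v(x_i)$, differentiation in $\theta$ yields
$$\sI_1(a)=\frac hN\int_0^1\Big\<\rho^{\otimes N},\ \sum_{i\ne j}K^\circ_{ij}\cdot(\nabla_iw_b)\circ\Phi_\theta-\sum_iv(x_i)\cdot(\nabla_iw_b)\circ\Phi_\theta\Big\>\dif\theta .$$
Let $\ell:=\ell_{a\vee1}\wedge\ell_b$. We have $\|v\|_\infty\lesssim\ell^{-\beta}$, by \eqref{reg} if $a\ge1$, and by $m^\beta\le\eps^{-\beta}$ if $a=0$. So by Proposition \ref{P:infl}, the $i$-th term of the last sum is at most $c\ell^{-\beta}G_{ii}$ in absolute value.

Now fix $i\ne j$. Let $\Phi^j_\theta$ be the drift map obtained from $\Phi_\theta$ by deleting the terms $K_m(x_l-x_j)$ for all $l\ne j$. Its components other than the $j$-th do not depend on $x_j$. It differs from $\Phi_\theta$ by at most $chm^\beta/N$ in each component. Decompose
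$$(\nabla_iw_b)\circ\Phi_\theta=(\nabla_iw^j_b)\circ\Phi^j_\theta+(\nabla_i\Delta_jw_b)\circ\Phi^j_\theta+\big[(\nabla_iw_b)\circ\Phi_\theta-(\nabla_iw_b)\circ\Phi^j_\theta\big].$$
We multiply each term by $K^\circ_{ij}$ and integrate against $\rho^{\otimes N}$.
\begin{itemize}
\item The first term does not depend on $x_j$, and $\int K^\circ_{ij}\,\rho(\mathrm dx_j)=0$. It contributes nothing.
\item For the second term, Proposition \ref{P:infl} and \eqref{ident} give $\ell_b[\nabla_l\Delta_jw_b]_{\ell_b}\lesssim S_b\hat\psi_{lj}$ for all $l$. If $a\ge1$, integrate the part with $K_m(x_i-x_j)$ in $x_i$, using Lemma \ref{L:int}, \eqref{self} and \eqref{avg}. If $a=0$, use $\|K_m\|_\infty\lesssim\ell^{-\beta}$. For the part with $v$, use its sup-norm. The contribution is at most $c\ell^{-\beta}\<\rho^{\otimes N},G_{ij}\>$.
\item For the third term, Proposition \ref{P:infl}, \eqref{ident} and Lemma \ref{L:norm}(c) give $\eps\ell_b|\nabla_l\nabla_iw_b|\lesssim S_b\hat\psi_{il}$. Its product with $K^\circ_{ij}$ is therefore bounded pointwise by
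$$c\,\frac{hm^{2\beta}}{\eps}\,\frac1N\sum_lG_{il}\lesssim G_{ij}.$$
\end{itemize}
Summing over $i,j$ and using \eqref{Gsum}, we obtain
$$|\sI_1(a)|\lesssim\frac kN\,h\,\ell_b^{-1}(\ell_{a\vee1}\wedge\ell_b)^{-\beta}.$$
Since $1+\beta<\alpha$, it follows that $\sum_a|\sI_1(a)|\lesssim k/N$.

\step3 We estimate $\sI_2(a)$. Put $u^i_0:=f^i$ and $u^i_b:=C^{[N]\setminus i}w^i_b$ for $b\ge1$. These functions do not depend on $x_i$. We have $\|u_0-u^i_0\|_\infty\lesssim k/N$. For $b\ge1$, Proposition \ref{P:infl}, \eqref{close} and \eqref{sums} give
$$\|u_b-u^i_b\|_\infty\le\|\Delta_iw_b\|_\infty+c\eps\max_l\|\nabla_lw_b\|_\infty\lesssim k/N .$$
Replace the factors $\nu_a$ by $\mu_{(a+1)h}$ one at a time. At the $i$-th replacement we may subtract $u^i_{b-1}$ from $u_{b-1}$. Hence
$$|\sI_2(a)|\lesssim k\,\|\nu_a-\mu_{(a+1)h}\|_1 .$$
Lemma \ref{L:cons} and Step 2 now give both assertions.
\end{proof}

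\subsection{The particle system}

\begin{proof}[Proof of Theorem \ref{T:chaos}]
Fix $N$, $k$ and $t>0$. Let $X^{(m)}$ solve \eqref{PS} with the bounded Lipschitz kernel $K_m$. For fixed $m$, the scheme at time $\lfloor nt\rfloor/n$ converges in probability to $X^{(m)}_t$ as $n\to\infty$. The map $t\mapsto\mu_t$ is continuous in $L^1$ for $t>0$, and total variation is weakly lower semicontinuous. By Theorem \ref{T:euler}(a), the $k$-particle marginal of $X^{(m)}_t$ is within
$$ck\big(N^{-1}+m^{-(\alpha-1-\beta)}\big)$$
of $\mu_t^{\otimes k}$. Let $m\to\infty$ and apply Proposition \ref{P:HW} in dimension $dN$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{T:low}]
Modulo $2\pi$, the law of the system is invariant under common rotations. The measure $P_t\mu_0$ is uniform modulo $2\pi$, so $K*P_t\mu_0=0$ and $\mu_t=P_t\mu_0$. In this proof constants depend on $t$, and $\mathrm i$ is the imaginary unit.

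\step1 Put $\Theta:=\frac1N\sum_j\e^{\mathrm iX^j}$, and let $\bar\Theta$ be the same average for the independent processes $\bar X^j:=X^j_0+L^j$. Each drift is bounded by $|\Theta|$. Hence
$$|X^j_t-\bar X^j_t|\le\int_0^t|\Theta_u|\dif u,\qquad|\Theta_t|\le|\bar\Theta_t|+\int_0^t|\Theta_u|\dif u .$$
Gronwall's inequality gives $\|X^j_t-\bar X^j_t\|_{L^4}\lesssim N^{-1/2}$. So if $g$ is one of $\e^{\pm\mathrm ix}$, $\e^{\pm2\mathrm ix}$ and $\cos x$, the average of $g(X^j_t)$ over any set of at least $N/10$ indices has $L^4$-norm $O(N^{-1/2})$.

Let $g_1,\dots,g_l$, $l\le4$, be such functions, and let $G$ be a bounded function of at most $N/2$ particles at time $t$. For large $N$ and distinct indices $j_1,\dots,j_l$ not involved in $G$,
\begin{align}\label{ustat}
\big|\mE\big[G\,g_1(X_t^{j_1})\cdots g_l(X_t^{j_l})\big]\big|\lesssim\|G\|_\infty N^{-l/2}.
\end{align}
Indeed, by exchangeability each factor can be replaced by its average over one of $l$ disjoint groups of indices not involved in $G$. H\"older's inequality then applies.

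\step2 Let $y(t):=\mE\cos(X^1_t-X^2_t)$, and write $\mE\e^{\mathrm iL_t}=\e^{-c_\alpha t}$. By It\^o's formula and exchangeability,
$$y'=-2c_\alpha y+\frac1N\big(1-\mE\cos(2X^1-2X^2)\big)+\frac{N-2}N\big(y-\mE\cos(2X^1-X^2-X^3)\big).$$
By \eqref{ustat}, $y'=(1-2/N-2c_\alpha)y+N^{-1}+O(N^{-3/2})$. Since $y(0)=0$, we get $y(t)\ge c'/N$ for some $c'>0$ and all large $N$.

\step3 Let $2\le k\le N/2$ and $\theta\in(0,1]$. Put $z_j:=\mathrm i\theta k^{-1/2}\cos x_j$ and $\varphi:=\operatorname{Re}\prod_{j\le k}(1+z_j)$. Then $|\varphi|\le\e^{1/2}$ and $\<\mu_t^{\otimes k},\varphi\>=1$. The terms of degree one and three in the product are imaginary, so
$$\varphi=1+\sum_{j_1<j_2}z_{j_1}z_{j_2}+\operatorname{Re}\sum_{j_1<j_2<j_3<j_4}z_{j_1}z_{j_2}z_{j_3}z_{j_4}\prod_{j<j_1}(1+z_j).$$
Rotation invariance gives $\mE[\cos X^1_t\cos X^2_t]=y(t)/2$. With \eqref{ustat},
$$|\<\bP^{N,k}(t),\varphi\>-1|\ge\frac{\theta^2(k-1)c'}{4N}-c\,\frac{\theta^4k^2}{N^2}.$$
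A small fixed $\theta$ gives the claim for $k\le N/2$. The total variation distance is nondecreasing in $k$, which covers $k>N/2$.
\end{proof}

\end{document}
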